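\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Kato classes of L\'evy processes and the characteristic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary L\'evy process in $\Rd$ we bound the Kato norm of a potential from both sides by means of the sublevel sets of the characteristic exponent $\psi$. The constants are absolute, and we assume no symmetry, scaling or existence of densities. The two bounds differ by a Dini-type condition, and no test based on $|\psi|$ can be exact for all potentials. For rearrangement invariant spaces with positive lower Boyd index the answer is exact: we decide which of them are contained in the Kato class. This rests on a two-sided estimate for the rearrangement of the potential kernel, whose endpoint is the Kesten--Bretagnolle criterion. We also obtain one-dimensional integral tests for multiple points and for the continuity of local times.
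\end{abstract}

\section{Introduction}

The Kato class is the standard class of potentials for Schr\"odinger perturbations of a Markov process; see \cite{AS,CMS,CZ}. Let $X$ be a L\'evy process in $\Rd$. A Borel function $q\colon\Rd\to\R$ belongs to the Kato class $\KK(X)$ if
\begin{equation}\label{kato}
\lim_{t\to0^+}\ \sup_x\ \EE^x\int_0^t|q(X_r)|\,dr=0 .
\end{equation}
Grzywny and Szczypkowski \cite{GS} settled how \eqref{kato} is related to the other definitions in use. In particular, by \cite[Proposition 3.4]{GS}, it is equivalent to
\begin{equation}\label{katores}
\lim_{\lambda\to\infty}\ \sup_x G^\lambda|q|(x)=0,
\end{equation}
where $G^\lambda(dz)=\int_0^\infty e^{-\lambda t}\,\PP^0(X_t\in dz)\,dt$ and $G^\lambda f(x)=\int f(x+z)\,G^\lambda(dz)$. They also identified $\KK(X)$ whenever $\{0\}$ is not polar.

When $\{0\}$ is polar, the known descriptions of $\KK(X)$ rely on pointwise estimates of the transition density or of the potential kernel; see \cite{AS,Zh,KT,GS,GKS}. Such estimates are available for special families only. What one knows about a general L\'evy process is its characteristic exponent $\psi$, given by $\EE^0e^{i\langle\xi,X_t\rangle}=e^{-t\psi(\xi)}$. In this paper we study the Kato class directly from $\psi$.

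Let $m(d\xi)=(2\pi)^{-d}d\xi$. For $s>0$ put
$$
\Omega_s=\{\xi\in\Rd\colon|\psi(\xi)|\le s\},\qquad N(s)=m(\Omega_s).
$$
We measure $q$ against functions whose spectrum lies in a given set $\Omega$:
$$
\Lambda_q(\Omega)=\sup\Big\{\int|q|\,|f|^2dx\colon\ \|f\|_2\le1,\ \hat f=0\text{ off }\Omega\Big\},\qquad
\omega_q(s)=\sup_{r\ge s}\frac{\Lambda_q(\Omega_r)}{r}.
$$
For the Brownian motion, $\Lambda_q(\Omega_s)$ is comparable with the largest average of $|q|$ over a ball of radius $s^{-1/2}$ (see Lemma~\ref{fejer}).

\begin{theorem}\label{thmA}
There is an absolute constant $c$ such that for every L\'evy process $X$ in $\Rd$, every Borel function $q$ which is not zero almost everywhere, and every $\lambda>0$,
\begin{equation}\label{mainA}
\frac14\,\omega_q(\lambda)\ \le\ \sup_xG^\lambda|q|(x)\ \le\ c\int_{(\lambda,\infty)}\omega_q(s)\,d\log\big(sN(s)\big).
\end{equation}
Hence $\omega_q(s)\to0$ as $s\to\infty$ is necessary for $q\in\KK(X)$, and the convergence of the integral is sufficient.
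\end{theorem}

The integral is read as $\infty$ if $N$ takes an infinite value. For the Laplacian, Aizenman and Simon \cite[Theorem 4.9]{AS} deduced the Kato condition from a quantitative form bound, and Maz'ya and Verbitsky \cite{MV} found the sharp integral version of that result. The upper bound in \eqref{mainA} is a counterpart for all L\'evy processes, including those whose generator has no sectorial form.

Theorem~\ref{thmA} falls short of a necessary and sufficient condition for an individual $q$. Some gap is unavoidable, because two processes with the same $|\psi|$ may have different Kato classes (Example~\ref{ex:dual}). The gap disappears when $q$ is specified by its size only. For $\lambda,v>0$ let
$$
g_\lambda(v)=\sup_{m(\Omega)\le1/v}\ \int_\Omega\Re\frac1{\lambda+\psi}\,dm,
\qquad
\Phi_\lambda(v)=\sup_{|A|\le v}G^\lambda(A),
$$
where $|A|$ is the Lebesgue measure of $A$. We write $f^*$ for the non-increasing rearrangement of $|f|$, and $f^{**}(v)=v^{-1}\int_0^vf^*$.

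\begin{theorem}\label{thmB}
For every L\'evy process in $\Rd$ and all $\lambda,v>0$,
\begin{equation}\label{mainB}
\frac1{24}\,v\,g_\lambda(v)\ \le\ \Phi_\lambda(v)\ \le\ 2\int_0^vg_\lambda(w)\,dw .
\end{equation}
If $G^\lambda$ has a density $u_\lambda$, which is the case when the last integral is finite, then
\begin{equation}\label{sandwich}
u_\lambda^*\ \le\ 2g_\lambda\ \le\ 48\,u_\lambda^{**}.
\end{equation}
\end{theorem}

Letting $v\to0^+$ we recover the criterion of Kesten \cite{Ke} and Bretagnolle \cite{Br}: $G^\lambda$ has a bounded density if and only if $\Re(1/(\lambda+\psi))$ is integrable. That criterion underlies the explicit descriptions in \cite[Section 4]{GS}. It is the case $E=L^1$ of the following theorem.

\begin{theorem}\label{thmC}
Let $X$ be a L\'evy process in $\Rd$. Let $E$ be a rearrangement invariant Banach function space on $\Rd$ with positive lower Boyd index, and let $E'$ be its associate space. The following are equivalent:
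\begin{enumerate}
\item[\rm(a)] every Borel function in $E$ belongs to $\KK(X)$;
\item[\rm(b)] $G^1$ has a density which belongs to $E'$;
\item[\rm(c)] $\int_0^1q^*(v)\,g_1(v)\,dv<\infty$ for every $q\in E$.
\end{enumerate}
\end{theorem}

The Boyd indices are normalized as in \cite{BS}, so that they equal $1/p$ for $L^p$. The theorem covers $L^p$ with $1\le p<\infty$, the Lorentz spaces $L^{p,r}$ with $1<p<\infty$, $1\le r\le\infty$, and the Orlicz spaces with the $\Delta_2$ property. For $L^p$ the test is a single integral, and it also applies to time-dependent potentials.

\begin{corollary}\label{corLp}
Let $X$ be a L\'evy process in $\Rd$ and $1<p<\infty$. Then $L^p(\Rd)\subseteq\KK(X)$ if and only if
\begin{equation}\label{Lptest}
\int_1^\infty\Big(\frac{N(s)}{s}\Big)^{1/(p-1)}\,\frac{ds}{s^2}<\infty .
\end{equation}
In that case $\KK(X)$ contains every $q$ with $\sup_x\int_{B(x,1)}|q|^p<\infty$. Further, $L^p(\R\times\Rd)$ is contained in the Kato class of the space-time process $(t,X_t)$ if and only if
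\begin{equation}\label{timetest}
\int_1^\infty m(\Re\psi\le s)^{1/(p-1)}\,\frac{ds}{s^2}<\infty .
\end{equation}
\end{corollary}

For the Brownian motion these are the classical conditions $p>d/2$ and $p>d/2+1$.

Equivalences between the size of a function and the size of its Fourier transform, such as the theorems of Hardy--Littlewood and Boas--Sagher \cite{Sa}, normally require monotonicity. Here $\psi$ may oscillate wildly and $u_\lambda$ may be unbounded on every open set. The distribution function of $\Re\psi$ was used by Knopova and Schilling \cite{KS} to study transition densities. Integrating the resulting bounds in time gives sufficient conditions for \eqref{kato}. These are not necessary in general, since they ignore the smoothing that comes from the imaginary part of $\psi$ (Example~\ref{ex:drift}).

Theorem~\ref{thmB} has consequences for sample paths. The existence of $k$-multiple points is governed by the integrability of $u_1^k$ \cite{Ev,LRS,FS}. The criteria in terms of $\psi$ in \cite{KX,LX} involve integrals over $\R^{kd}$ or $\R^{(k-1)d}$. Corollary~\ref{multiple} replaces them by a one-dimensional integral of $N$. In the same spirit, Proposition~\ref{loctime} turns the Barlow--Hawkes condition for the continuity of local times into a test on the rearrangement of $\Re(1/(1+\psi))$.

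Let us describe the ideas of the proofs. The upper bound in Theorem~\ref{thmB} combines the second moment inequality between energy and capacity \cite{Ha} with the level set method of Maz'ya \cite{Ma}. For the lower bound we remove the peak of the resolvent and use what remains as a test function. For Theorem~\ref{thmA} we cut a power of the resolvent into dyadic layers, as in \cite{Ma,BCLS}. The Dirichlet form of a layer would control $\Re\psi$ only. We use Kato's inequality in $L^1$ instead, and it controls $|\psi|$. By the uncertainty principle a high layer must have high frequencies. The number of layers that correspond to frequencies of size $s$ accounts for $d\log N(s)$. The parts of the layers that are not band-limited have small total mass and can be absorbed.

Section~2 fixes the notation. Section~3 contains the lemmas on the Kato norm, and the main theorems are proved in Section~4. In Section~5 we compare Kato classes of different processes, derive the results on sample paths and give examples.

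\section{Preliminaries}

We write $P_t$ for the law of $X_t$ under $\PP^0$, and $\hat\mu(\xi)=\int e^{i\langle\xi,z\rangle}\mu(dz)$. Thus $\|f\|_2^2=\int|\hat f|^2dm$. For a finite measure $\mu$ and a real $h\in L^2$,
\begin{equation}\label{planch}
\int(\mu*h)\,h\,dx=\int\Re\hat\mu\ |\hat h|^2\,dm .
\end{equation}
Throughout, $(\rho_n)$ is an approximate identity consisting of continuous, compactly supported probability densities.

\subsection{Sublevel sets of the exponent}

The sets $\Omega_s$ are closed symmetric neighbourhoods of the origin. The function $|\psi|^{1/2}$ is subadditive \cite[\S7]{BF}, so
\begin{equation}\label{sumset}
\Omega_s+\Omega_s\subseteq\Omega_{4s}.
\end{equation}
Suppose that $N$ is finite. Then it is right-continuous and tends to infinity. For fixed $\lambda>0$ and $t\ge0$ let
$$
r(t)=\inf\{r\ge\lambda\colon N(r)\ge e^tN(\lambda)\}.
$$
For every Borel function $h\ge0$ we have
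\begin{equation}\label{quantile}
\int_{(\lambda,\infty)}h\,d\log N=\int_0^\infty h(r(t))\,dt .
\end{equation}

For a symmetric set $\Omega$ with $0<m(\Omega)<\infty$ put
$$
\varphi_\Omega(x)=\int_\Omega e^{-i\langle\xi,x\rangle}m(d\xi),\qquad F_\Omega=\varphi_\Omega^2/m(\Omega).
$$
The Fej\'er kernel $F_\Omega$ is an even probability density.

\begin{lemma}\label{fejer}
If $\Omega+\Omega\subseteq\Omega'$ and $m(\Omega')<\infty$, then
$$
\sup_xF_\Omega*|q|(x)\le\Lambda_q(\Omega)\le\frac{m(\Omega')}{m(\Omega)}\,\sup_xF_\Omega*|q|(x).
$$
\end{lemma}

\begin{proof}
For the first inequality take translates of $\varphi_\Omega/\sqrt{m(\Omega)}$ as test functions. Now let $f\in L^2$ have spectrum in $\Omega$. The continuous function $h=f\,\varphi_\Omega(\cdot-x)$ has spectrum in $\Omega'$, so $|h(x)|^2\le m(\Omega')\|h\|_2^2$. Since $h(x)=f(x)m(\Omega)$, we get $|f|^2\le\frac{m(\Omega')}{m(\Omega)}F_\Omega*|f|^2$. It remains to integrate against $|q|$.
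\end{proof}

For a box $\Omega=\prod_j[-b_j,b_j]$ we have $F_\Omega(x)=\prod_j\sin^2(b_jx_j)/(\pi b_jx_j^2)$. Hence $\Lambda_q(\Omega)$ is comparable with the largest average of $|q|$ over a translate of $\prod_j[-1/b_j,1/b_j]$, with constants depending on $d$ only.

\subsection{The resolvent}

Let $Q_s=sG^s$. This is a probability measure, $\hat Q_s=s/(s+\psi)$, and $Q_s\le sG^\lambda$ for $s\ge\lambda$. Since $\Re\psi\ge0$,
\begin{equation}\label{symbol}
|1-\hat Q_s|\le1\wedge\frac{|\psi|}s,\qquad|\hat Q_s|\ge\frac12\ \text{ on }\Omega_s,\qquad\Re\hat Q_s\le\frac12\ \text{ off }\Omega_s .
\end{equation}
The following identities between measures are verified by taking Fourier transforms:
\begin{align}
G^\lambda&=G^s+(s-\lambda)\,G^s*G^\lambda,\qquad s\ge\lambda,\label{res}\\
G^\lambda&=\int_\lambda^\infty Q_s^{*2}\,\frac{ds}{s^2},\qquad
\frac{Q_s^{*2}}{s^2}=6\int_s^\infty(r-s)\,Q_r^{*4}\,\frac{dr}{r^4},\label{taylor}\\
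Q_{s/2}&=\tfrac12Q_s+\tfrac12Q_s^{*2}*\kappa_s,\qquad\kappa_s=\tfrac12(\delta_0+Q_{s/2}).\label{half}
\end{align}

\subsection{Rearrangements}

Functions of $\xi$ are rearranged with respect to $m$. Let
$$
R_\lambda=\Re\frac1{\lambda+\psi},\qquad W_\lambda=\frac1{|\lambda+\psi|}.
$$
Then $0<R_\lambda\le W_\lambda\le1/(\lambda\vee|\psi|)$ and $g_\lambda(v)=\int_0^{1/v}R_\lambda^*(y)\,dy$. If $|A|=v\in(0,\infty)$, then $v^{-2}|\hat\ind_A|^2$ takes values in $[0,1]$ and has $m$-integral $1/v$. Therefore
\begin{equation}\label{bathtub}
v^{-2}\int R_\lambda\,|\hat\ind_A|^2\,dm\le g_\lambda(v).
\end{equation}

We use three facts about rearrangement invariant spaces. If $\int|uq|<\infty$ for every $q\in E$, then $u\in E'$ \cite[Lemma I.2.6]{BS}. The space $E'$ contains $L^1\cap L^\infty$. If the lower Boyd index of $E$ is positive, then $u\mapsto u^{**}$ is bounded on the representation of $E'$ over $(0,\infty)$ \cite[Proposition III.5.13 and Theorem III.5.15]{BS}.

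\section{Kato class}

We begin with the necessary condition.

\begin{lemma}\label{necessary}
For every Borel $q$ and $\lambda>0$ we have $\omega_q(\lambda)\le4\sup_xG^\lambda|q|(x)$.
\end{lemma}

\begin{proof}
Let $s\ge\lambda$, $\|f\|_2\le1$ and $\hat f=0$ off $\Omega_s$. Define $h$ by $\hat h=(s+\psi)\hat f$. Then $\|h\|_2\le2s$ and $f=G^s*h$. By the Cauchy--Schwarz inequality $|f|^2\le s^{-1}G^s*|h|^2$, and so
$$
\int|q||f|^2dx\le s^{-1}\int|h|^2\,G^s|q|\,dx\le4s\sup_xG^\lambda|q|(x).\qedhere
$$
\end{proof}

For a fixed bounded $q$ and a finite measure $\mu$ we write
$$
[\mu]=\operatorname*{ess\,sup}_x\int|q(x+z)|\,\mu(dz),
$$
and we identify a non-negative integrable function with the corresponding measure. The functional $[\,\cdot\,]$ is monotone, subadditive and continuous in total variation. Moreover,
\begin{equation}\label{bracket}
[\mu*\mu']\le\mu(\Rd)\,[\mu'],\qquad[\mu]\le\liminf_n\,[\mu*\rho_n],\qquad
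\big[|f|^2\big]\le s\,\omega_q(s)\|f\|_2^2 ,
\end{equation}
where the last inequality holds if $\hat f=0$ off $\Omega_s$.

\begin{lemma}\label{powers}
Let $q$ be bounded, $\lambda>0$ and $\Sigma_j(\lambda)=\int_\lambda^\infty[Q_s^{*j}]\,s^{-2}ds$. Then
$$[G^\lambda]\le\Sigma_2(\lambda)\le3\Sigma_4(\lambda)<\infty.$$
\end{lemma}

\begin{proof}
Use \eqref{taylor}, Fubini's theorem and $6\int_\lambda^r(r-s)\,ds\le3r^2$.
\end{proof}

The next lemma locates the spectrum of a layer. It takes the place of symmetry and of the sector condition.

\begin{lemma}\label{layer}
Let $\rho$ be a probability density and $s,a>0$. Put $k'=Q_s*\rho$, $k=Q_s*k'$ and
$$
e_s(a)=s\int_{\{k>a\}}(k'-k)\,dx,\qquad
\mathcal E=e_s(a)+e_s(2a)+s\int_{\{a<k\le2a\}}|k'-k|\,dx .
$$
Then $e_s(a)\ge0$, and $f=a^{-1/2}\big((k-a)_+\wedge a\big)$ satisfies
\begin{equation}\label{tail}
\int_{\Rd\setminus\Omega_y}|\hat f|^2\,dm\le\frac{2\mathcal E}{y},\qquad y>0 .
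\end{equation}
\end{lemma}

\begin{proof}
Convolution with $P_t$ is a strongly continuous contraction semigroup on $L^1$, and its resolvent is convolution with $G^s$. Hence $t^{-1}(P_t*k-k)\to s(k-k')$ in $L^1$ as $t\to0^+$. By convexity,
$$
D_t^a:=P_t*(k-a)_+-(k-a)_+-\ind_{\{k>a\}}(P_t*k-k)\ge0 .
$$
The first two terms have equal integrals. So $t^{-1}\|D_t^a\|_1\to e_s(a)$, and $e_s(a)\ge0$.

Let $w=\sqrt a\,f=(k-a)_+-(k-2a)_+$. Then
$$
P_t*w-w=D_t^a-D_t^{2a}+\ind_{\{a<k\le2a\}}(P_t*k-k),
$$
which gives $\limsup_{t\to0^+}t^{-1}\|P_t*w-w\|_1\le\mathcal E$. The norm is a subadditive function of $t$, so $\|P_t*w-w\|_1\le t\mathcal E$ for all $t>0$. Consequently $\|Q_y*w-w\|_1\le\mathcal E/y$. Since $0\le w\le a$, \eqref{planch} yields
$$
\int(1-\Re\hat Q_y)\,|\hat w|^2dm=\int(w-Q_y*w)\,w\,dx\le a\mathcal E/y .
$$
The factor $1-\Re\hat Q_y$ is non-negative, and by \eqref{symbol} it is at least $1/2$ off $\Omega_y$.
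\end{proof}

The total contribution of a fixed level over all scales is bounded.

\begin{lemma}\label{telescope}
For every $a>0$ we have $\int_0^\infty e_s(a)\,s^{-2}ds\le2\log2$.
\end{lemma}

\begin{proof}
The functional $J(h)=\int(h-a)_+dx$ is convex and does not increase under convolution with a probability measure. Put $j(s)=J(Q_s*\rho)\in[0,1]$. By \eqref{half}, $j(s/2)\le\frac12J(k')+\frac12J(k)$. Also $J(k')=j(s)$. Therefore
$$
\frac{e_s(a)}s=\int_{\{k>a\}}(k'-a)\,dx-J(k)\le J(k')-J(k)\le2\big(j(s)-j(s/2)\big).
$$
Finally, $\int_\alpha^\beta(j(s)-j(s/2))\,\frac{ds}s\le\int_{\beta/2}^\beta j(s)\,\frac{ds}s\le\log2$ for all $0<\alpha<\beta<\infty$.
\end{proof}

\section{Main Theorems}

\subsection{The potential kernel}

\begin{proof}[Proof of Theorem~\ref{thmB}]
\emph{Lower bound.} Fix $v$ and write $\Phi=\Phi_\lambda(v)>0$ and $s=1/(4\Phi)$. We prove
\begin{equation}\label{lower2}
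g_\lambda(v)\le24\,\Phi/v\qquad\text{and}\qquad W_\lambda^*(4/v)\le4\Phi .
\end{equation}
If $s<\lambda$, both inequalities follow from $R_\lambda\le W_\lambda\le1/\lambda<4\Phi$. So let $s\ge\lambda$.

Let $A$ be the union of a null set carrying the singular part of $G^\lambda$ and the set where the density of its absolutely continuous part exceeds $\Phi/v$. Then $|A|\le v$, since otherwise a subset of $A$ of Lebesgue measure $v$ would have $G^\lambda$-measure greater than $\Phi$. Thus $G^\lambda(A)\le\Phi$, and off $A$ the measure $G^\lambda$ has a density bounded by $\Phi/v$.

Since $Q_s\le sG^\lambda$, we have $Q_s(A)\le1/4$, and the restriction of $Q_s$ to $\Rd\setminus A$ has a density $h\le1/(4v)$. In particular $\|h\|_1\le1$ and $\|h\|_2^2\le1/(4v)$. By \eqref{symbol}, $|\hat h|\ge1/4$ on $\Omega_s$. Hence $N(s)\le16\|h\|_2^2\le4/v$. By \eqref{planch} and the splitting of $G^\lambda$ along $A$,
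$$
\int_{\Omega_s}R_\lambda\,dm\le16\int(G^\lambda*h)\,h\,dx\le16\Big(\Phi\|h\|_2^2+\frac\Phi v\|h\|_1^2\Big)\le\frac{20\,\Phi}v .
$$
Off $\Omega_s$ we have $R_\lambda\le W_\lambda\le1/s=4\Phi$. This proves \eqref{lower2}. If the density exists, then $\Phi/v=u_\lambda^{**}(v)$.

\emph{Upper bound.} Let $k=G^\lambda*\rho_n$. This function is bounded and continuous, $\int k=1/\lambda$, and $e^{-\lambda t}P_t*k\le k$. Let $0<a<k^*(v)$ and choose $A\subseteq\{k\ge a\}$ with $|A|=v$. Let $X$ start at $0$, let $\zeta$ be an independent exponential time of rate $\lambda$, and put
$$
\ell_x=\int_0^\zeta\ind_A(x-X_t)\,dt .
$$
The process $k(x-X_t)\ind_{\{t<\zeta\}}$ is a non-negative right-continuous supermartingale. By the maximal inequality, $\PP(\ell_x>0)\le k(x)/a$. By Fubini's theorem and the Markov property,
$$
\int\PP(\ell_x>0)\,dx\le\frac1{\lambda a},\qquad\int\EE\ell_x\,dx=\frac v\lambda,\qquad
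\int\EE\ell_x^2\,dx=\frac2\lambda\int(G^\lambda*\ind_A)\ind_A\,dx .
$$
The Cauchy--Schwarz inequality, \eqref{planch} and \eqref{bathtub} now give
$$
a\le2v^{-2}\int(G^\lambda*\ind_A)\ind_A\,dx\le2g_\lambda(v).
$$
Hence $(G^\lambda*\rho_n)^*\le2g_\lambda$ for all $n$. For an open set $U$, weak convergence gives $G^\lambda(U)\le2\int_0^{|U|}g_\lambda$. Outer regularity then yields the upper bound in \eqref{mainB}, and also the absolute continuity of $G^\lambda$ if the integral is finite. If $u_\lambda$ exists, a subsequence of $G^\lambda*\rho_n$ converges to it almost everywhere, and so $u_\lambda^*\le2g_\lambda$.
\end{proof}

We put $\|u_\lambda\|_r=\infty$ if $G^\lambda$ has no density.

\begin{proposition}\label{Lr}
Let $1<r<\infty$. For every L\'evy process and every $\lambda>0$,
$$
\|u_\lambda\|_r^r\ \approx\ \int_0^\infty R_\lambda^*(y)^r\,y^{r-2}\,dy\ \approx\ \int_\lambda^\infty N(s)^{r-1}\,\frac{ds}{s^{r+1}},
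$$
with constants depending on $r$ only.
\end{proposition}

\begin{proof}
Write $I(f)=\int_0^\infty f^*(y)^ry^{r-2}dy$. By Hardy's inequality,
$$
\int_0^\infty g_\lambda(v)^r\,dv=\int_0^\infty\Big(\int_0^yR_\lambda^*\Big)^r\frac{dy}{y^2}\le r^rI(R_\lambda).
$$
If this is finite, then $u_\lambda$ exists by Theorem~\ref{thmB}, and $\|u_\lambda\|_r^r\le(2r)^rI(R_\lambda)$. Clearly $I(R_\lambda)\le I(W_\lambda)$. If $u_\lambda\in L^r$, then \eqref{lower2} reads $y\,W_\lambda^*(y)\le16\,u_\lambda^{**}(4/y)$, and Hardy's inequality gives $I(W_\lambda)\le c_r\|u_\lambda\|_r^r$. Thus $\|u_\lambda\|_r^r\approx I(R_\lambda)\approx I(W_\lambda)$.

By the layer cake formula,
$$
I(W_\lambda)=\frac r{r-1}\int_\lambda^\infty m\big(|\lambda+\psi|<s\big)^{r-1}\frac{ds}{s^{r+1}} .
$$
The set $\{|\lambda+\psi|<s\}$ is contained in $\Omega_s$, and it contains $\Omega_{s/2}$ if $s>2\lambda$.
\end{proof}

\subsection{Rearrangement invariant spaces}

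\begin{proof}[Proof of Theorem~\ref{thmC}]
(a)$\Rightarrow$(b). By \eqref{katores} and \eqref{res}, $G^1|q|$ is bounded for every $q\in\KK(X)$. Suppose that $G^1(Z)>0$ for a bounded null set $Z$. Take disjoint translates $x_n+Z$ and put $q=\sum_nn\ind_{x_n+Z}$. Then $q\in E$ and $G^1q(x_n)\ge nG^1(Z)$, which contradicts (a). So $u_1$ exists. Moreover, $\int|q|u_1=G^1|q|(0)<\infty$ for all $q\in E$, whence $u_1\in E'$.

(b)$\Rightarrow$(a). Let $q\in E$ and $\lambda\ge1$. We have $G^\lambda|q|(x)\le\int_0^\infty q^*u_\lambda^*$ for all $x$, and $u_\lambda^*(v)\le u_1^*(v)\wedge(\lambda v)^{-1}$. Since $q^*u_1^*$ is integrable, \eqref{katores} follows by dominated convergence.

(b)$\Rightarrow$(c). We have $g_1\le24u_1^{**}$, and $u_1^{**}$ belongs to the representation of $E'$.

(c)$\Rightarrow$(b). Taking an indicator function for $q$ we get $\int_0^1g_1<\infty$. So $u_1$ exists and $u_1^*\le2g_1$. As $u_1^*\ind_{(1,\infty)}\in L^1\cap L^\infty$, we obtain $\int_0^\infty q^*u_1^*<\infty$ for all $q\in E$. Hence $u_1\in E'$.
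\end{proof}

\begin{proof}[Proof of Corollary~\ref{corLp}]
The first assertion follows from Theorem~\ref{thmC} and Proposition~\ref{Lr} with $r=p/(p-1)$. Under \eqref{Lptest} the same proposition gives $\|u_\lambda\|_r\to0$ as $\lambda\to\infty$. For $t\le1$,
$$
\EE^x\int_0^t\big(\ind_{B(x,t)}|q|\big)(X_{t'})\,dt'\le e\,\|q\ind_{B(x,1)}\|_p\,\|u_{1/t}\|_r .
$$
By \cite[Theorem 1.3]{GS}, $q\in\KK(X)$ if and only if the left-hand side tends to zero uniformly in $x$ as $t\to0^+$. This proves the second assertion.

The space-time process has exponent $\psi(\xi)-i\tau$. Its function $N$ lies between $\frac s{2\pi}m(\Re\psi\le s/2)$ and $\frac s\pi m(\Re\psi\le s)$. So for that process \eqref{Lptest} becomes \eqref{timetest}.
\end{proof}

\subsection{Arbitrary potentials}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The lower bound is Lemma~\ref{necessary}. For the upper bound we may assume that $N$ is finite. We first let $q$ be bounded and estimate $[G^\lambda]$. Write $\omega=\omega_q$, let $I$ be the integral in \eqref{mainA}, and put
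$$
\lambda_1=192\lambda,\qquad a_i=2^{i+1}N(\lambda),\qquad r_i=r(i\log2),\qquad i=0,1,\dots
$$
The function $\omega$ is non-increasing. Also $\omega(\lambda)\le2\omega(2\lambda)$, because $\Lambda_q(\Omega_s)$ is non-decreasing in $s$. Together with \eqref{quantile} this gives
\begin{equation}\label{discrete}
\int_\lambda^\infty\omega(s)\,\frac{ds}s+\sum_{i\ge0}\omega(r_i)\le c_1I ,
\end{equation}
where $c_1,c_2,\dots$ denote absolute constants. Note that $r_0=\lambda$.

\emph{Step 1: layers.} Let $s\ge\lambda_1$ and $k=Q_s^{*2}*\rho_n$. Let $f_i$ and $\mathcal E_i$ be the function and the number given by Lemma~\ref{layer} for $a=a_i$. Then $\sum_if_i^2\le(k-a_0)_+$, so $\sum_i\|f_i\|_2^2\le1$. Put $\chi=F_{\Omega_\lambda}/N(\lambda)$, so that $0\le\chi\le1$. Where $2a_i<k\le4a_i$ we have $f_i^2=a_i$. Hence
\begin{equation}\label{split}
k\le2a_0\chi+(1-\chi)k+4\sum_if_i^2,\qquad 2a_0\chi=4F_{\Omega_\lambda}.
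\end{equation}
By \eqref{sumset} and \eqref{symbol},
\begin{align*}
\int(1-\chi)k\,dx&=\frac1{N(\lambda)^2}\iint_{\Omega_\lambda\times\Omega_\lambda}\big(1-\hat k(\xi-\eta)\big)\,m(d\xi)m(d\eta)\\
&\le\frac{8\lambda}s+\frac1{N(\lambda)^2}\iint_{\Omega_\lambda\times\Omega_\lambda}|1-\hat\rho_n(\xi-\eta)|\,m(d\xi)m(d\eta).
\end{align*}
We take $n$ so large that the last term is at most $1/24$. This choice does not depend on $s$, and it gives $\int(1-\chi)k\le1/12$.

\emph{Step 2: frequencies of the layers.} We omit the indices with $f_i=0$. For the others put
$$
y_i=s\vee\big(192\,\mathcal E_i/\|f_i\|_2^2\big).
$$
Write $f_i=f_i'+f_i''$, where $f_i'$ has Fourier transform $\hat f_i\ind_{\Omega_{y_i}}$. By \eqref{tail}, $\|f_i''\|_2^2\le\|f_i\|_2^2/96$.

The function $f_i$ vanishes outside $\{k>a_i\}$, a set of measure at most $1/a_i$. So $|\hat f_i|^2\le\|f_i\|_2^2/a_i$, and
$$
\tfrac12\|f_i\|_2^2\le\|f_i'\|_2^2\le N(y_i)\|f_i\|_2^2/a_i .
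$$
Thus $N(y_i)\ge2^iN(\lambda)$, which means that $y_i\ge r_i$. Consequently $\omega(y_i)\le\omega(s)\wedge\omega(r_i)$. By \eqref{bracket},
$$
\big[|f_i'|^2\big]\le\omega(y_i)\big(s\|f_i\|_2^2+192\,\mathcal E_i\big).
$$
The integral terms in the $\mathcal E_i$ are taken over disjoint sets, so they add up to at most $2s$. Therefore
\begin{equation}\label{good}
\sum_i\big[|f_i'|^2\big]\le385\,s\,\omega(s)+192\sum_{i\ge0}\omega(r_i)\big(e_s(a_i)+e_s(a_{i+1})\big).
\end{equation}

\emph{Step 3: absorption.} By \eqref{split},
$$
k\le4F_{\Omega_\lambda}+8\sum_i|f_i'|^2+b,\qquad b=(1-\chi)k+8\sum_i|f_i''|^2 ,
$$
and $\int b\le\frac1{12}+\frac8{96}=\frac16$. We convolve this inequality with $Q_s^{*2}$ and use \eqref{bracket} to obtain
$$
[Q_s^{*4}*\rho_n]\le4\lambda\,\omega(\lambda)+8\sum_i\big[|f_i'|^2\big]+\tfrac16[Q_s^{*2}].
$$
Insert \eqref{good} and integrate against $s^{-2}ds$ over $(\lambda_1,\infty)$. The levels $a_i$ do not depend on $s$, so Lemma~\ref{telescope} applies to each of them. By \eqref{discrete},
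$$
\int_{\lambda_1}^\infty[Q_s^{*4}*\rho_n]\,\frac{ds}{s^2}\le c_2I+\tfrac16\Sigma_2(\lambda_1).
$$
By \eqref{bracket} and Fatou's lemma the same bound holds for $\Sigma_4(\lambda_1)$. Lemma~\ref{powers} gives $\Sigma_2(\lambda_1)\le3c_2I+\frac12\Sigma_2(\lambda_1)$ with $\Sigma_2(\lambda_1)$ finite. Hence $[G^{\lambda_1}]\le6c_2I$, and by \eqref{res},
\begin{equation}\label{essbound}
[G^\lambda]\le192\,[G^{\lambda_1}]\le cI .
\end{equation}

\emph{Step 4: conclusion.} Let now $q$ be as in the theorem, with $I<\infty$. There are functions with spectrum in $\Omega_\lambda$ which are non-zero almost everywhere. So $\Lambda_q(\Omega_\lambda)>0$, and $\omega(s)\ge\Lambda_q(\Omega_\lambda)/s$ for $s\ge\lambda$. By \eqref{quantile}, $\int_0^\infty dt/r(t)<\infty$. Since $R_\lambda\le1/s$ off $\Omega_s$, we have $R_\lambda^*(e^tN(\lambda))\le1/r(t)$. Therefore
$$
\int_0^1g_\lambda(v)\,dv=\int_0^\infty R_\lambda^*(y)\,(1\wedge y^{-1})\,dy<\infty .
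$$
By Theorem~\ref{thmB}, the measures $G^s$, $s\ge\lambda$, are absolutely continuous.

Let $q_j=|q|\wedge j$. Then $\omega_{q_j}\le\omega_q$, and \eqref{essbound} gives $G^\lambda q_j\le cI$ almost everywhere. By \eqref{res} and the absolute continuity of $G^s$, we have $G^\lambda q_j(x)\le j/s+cI$ for every $x$ and every $s\ge\lambda$. It remains to let $s\to\infty$ and then $j\to\infty$.
\end{proof}

\section{Further discussion and applications}

\subsection{Exponents with polynomial volume growth}

Under a doubling condition, the Kato condition with a power rate has an exact description of Morrey type.

\begin{corollary}
Suppose that $N(2s)\le DN(s)<\infty$ for $s\ge1$, and let $0<\theta\le1$. Then $\sup_xG^\lambda|q|(x)=O(\lambda^{-\theta})$ as $\lambda\to\infty$ if and only if $\sup_xF_{\Omega_s}*|q|(x)=O(s^{1-\theta})$ as $s\to\infty$.
\end{corollary}

\begin{proof}
As in Step 4, polynomial growth of $N$ makes the resolvent absolutely continuous. So we may assume that $q$ is not zero almost everywhere. By Lemma~\ref{fejer} and \eqref{sumset}, the second condition means that $\omega_q(s)=O(s^{-\theta})$. The measure $d\log(sN(s))$ gives mass at most $\log(2D)$ to each interval $(s,2s]$, $s\ge1$. Now apply Theorem~\ref{thmA}.
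\end{proof}

The next result transfers the Kato condition from one process to another. Superscripts indicate the process.

\begin{corollary}\label{compare}
Let $X$ and $Y$ be L\'evy processes in $\Rd$. Suppose that $N^X(s)\le Cs^D$ for $s\ge1$ and $|\psi^X|\le C(1+|\psi^Y|)$, where $C,D\ge1$. If
$$
\int_1^\infty\sup_xG^{X,\lambda}|q|(x)\,\frac{d\lambda}\lambda<\infty,
$$
then $q\in\KK(Y)$. In particular, $q$ is in the Kato class of the dual process $-X$.
\end{corollary}

\begin{proof}
For $s\ge1$ we have $\Omega_s^Y\subseteq\Omega^X_{2Cs}$. So $N^Y$ grows polynomially, and again we may assume that $q$ is not zero almost everywhere. By Lemma~\ref{necessary},
$$\omega_q^Y(s)\le2C\omega_q^X(2Cs)\le8C\sup_xG^{X,s}|q|(x).$$
Hence $\int_1^\infty\omega_q^Y(s)\,ds/s<\infty$. For $\lambda=1$ we have $r^Y(t)\ge1\vee c'e^{t/D}$ with some $c'>0$. By \eqref{quantile}, the integral of $\omega_q^Y$ against $d\log N^Y$ is finite as well, and Theorem~\ref{thmA} applies to $Y$.
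\end{proof}

\subsection{Multiple points and local times}

Suppose that $G^1$ has a density whose canonical lower semicontinuous version $u_1$ is positive at the origin. By the solution of the Hendricks--Taylor conjecture \cite{Ev,LRS,FS}, $X$ then has $k$-multiple points, $k\ge2$, if and only if $\int_{B(0,1)}u_1^k<\infty$.

\begin{corollary}\label{multiple}
Under this assumption, $X$ has $k$-multiple points if and only if
$$
\int_1^\infty N(s)^{k-1}\,\frac{ds}{s^{k+1}}<\infty .
$$
\end{corollary}

\begin{proof}
By Proposition~\ref{Lr} it suffices to show that $u_1\in L^k(B(0,1))$ implies $u_1\in L^k(\Rd)$. Let $\tau$ be the exit time from $B(0,1)$, and put
$$
\kappa(dz)=\EE^0(e^{-\tau};X_\tau\in dz),\qquad H(dz)=\EE^0\int_0^\tau e^{-t}\ind_{\{X_t\in dz\}}\,dt.
$$
Then $\kappa(\Rd)<1$ and $H\le\ind_{B(0,1)}G^1$. The strong Markov property gives $G^1=H+\kappa*G^1$. So $G^1=H*\sum_{n\ge0}\kappa^{*n}$, and Young's inequality applies.
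\end{proof}

Now let $d=1$, let $X$ not be a compound Poisson process, and let $0$ be regular for $\{0\}$. This is the case (C) of \cite{GS}. Then $R_1$ is integrable, $u_1$ is bounded and continuous, and
$$
\sigma(x)^2:=2u_1(0)-u_1(x)-u_1(-x)=2\int(1-\cos x\xi)\,R_1(\xi)\,m(d\xi).
$$
Let $\bar\sigma(v)=\inf\{a\colon|\{\sigma\le a\}|\ge v\}$. By the theorem of Barlow and Hawkes \cite{Ba}, the local time of $X$ has a jointly continuous version if and only if
\begin{equation}\label{BH}
\int_{0^+}\frac{\bar\sigma(v)}{v\sqrt{\log(1/v)}}\,dv<\infty .
\end{equation}
For a general spectral density, a rearranged condition like the one below is necessary for \eqref{BH} but not sufficient; compare \cite{MP}. For L\'evy processes it is also sufficient.

\begin{proposition}\label{loctime}
Let $T(y)=\int_y^\infty R_1^*$. The local time of $X$ has a jointly continuous version if and only if
\begin{equation}\label{SZ}
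\int_2^\infty\frac{\sqrt{T(y)}}{y\sqrt{\log y}}\,dy<\infty .
\end{equation}
\end{proposition}

\begin{proof}
For small $v$ choose $A\subseteq\{\sigma\le\bar\sigma(v)\}$ with $|A|=v$. The function $\sigma$ is even and subadditive, so by \eqref{bathtub},
$$
4\bar\sigma(v)^2\ge v^{-2}\iint_{A\times A}\sigma(x-x')^2\,dx\,dx'=2\int R_1\big(1-v^{-2}|\hat\ind_A|^2\big)\,dm\ge2T(1/v).
$$
Thus \eqref{BH} implies \eqref{SZ}.

Conversely, let $s\ge1$. By \eqref{symbol} and $R_1|\psi|\le1$,
$$
\int\sigma^2\,dQ_s=2\int R_1(1-\Re\hat Q_s)\,dm\le2\int R_1\wedge s^{-1}\,dm\le2\big(s^{-1/2}+T(s^{1/2})\big)=:\eta .
$$
So $Q_s(\sigma^2\le2\eta)\ge1/2$. The density of $Q_s$ is at most $s\|u_1\|_\infty$, and therefore
$$
\bar\sigma\Big(\frac1{2s\|u_1\|_\infty}\Big)^2\le4\big(s^{-1/2}+T(s^{1/2})\big).
$$
The substitution $s=y^2$ shows that \eqref{SZ} implies \eqref{BH}.
\end{proof}

\subsection{Examples}

The first two examples show the limits of possible improvements of Theorem~\ref{thmA}.

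\begin{example}\label{ex:dual}
Let $X$ be the $\alpha$-stable subordinator, $0<\alpha<1$. By \cite[Example 3]{GS}, $q\in\KK(X)$ if and only if $\int_x^{x+r}|q(z)|(z-x)^{\alpha-1}dz\to0$ uniformly in $x$ as $r\to0^+$. Take
$$
q(z)=\frac{\ind_{(-1/2,0)}(z)}{|z|^{\alpha}\log(1/|z|)} .
$$
The integral vanishes for $x\ge0$. It is $O(1/\log(1/r))$ for $-\sqrt r\le x<0$, and $O(r^{\alpha/2})$ for $x<-\sqrt r$. So $q\in\KK(X)$. However, $\int_{-r}^0q(z)|z|^{\alpha-1}dz=\infty$, so $q\notin\KK(-X)$. The processes $X$ and $-X$ have the same $|\psi|$ and the same $\Re\psi$.
\end{example}

\begin{example}
The term $d\log N$ cannot be dropped from \eqref{mainA}. Let $\psi(\xi)=|\xi|^2$, $d\ge3$ and $q=\ind_{B(0,1)}$. Hardy's inequality gives $\omega_q(s)\le4(d-2)^{-2}\wedge s^{-1}$. So $\int_1^\infty\omega_q(s)\,ds/s=O(d^{-2}\log d)$. On the other hand, $\PP^0(|X_t|<1)\ge1/2$ for $t\le1/(4d)$, whence $G^1q(0)\ge1/(8ed)$.
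\end{example}

\begin{example}
The process in \cite[Example 1]{GS} has a purely atomic L\'evy measure on $\R$ and $\psi(\xi)\approx|\xi|^2\wedge|\xi|^\alpha$. Its Kato class is described there for $\alpha>1/2$. For every $\alpha\in(0,1)$ we have $g_1(v)\approx v^{\alpha-1}$ on $(0,1)$. So a space $E$ as in Theorem~\ref{thmC} is contained in $\KK(X)$ if and only if $E\subseteq L^{1/\alpha,1}+L^\infty$. For a general $q$ put
$$
\delta(r)=\sup_{r'\le r}\ \sup_x\ (r')^{\alpha-1}\int_{B(x,r')}|q(z)|\,dz .
$$
By Theorem~\ref{thmA} and Lemma~\ref{fejer}, $\delta(0^+)=0$ is necessary for $q\in\KK(X)$, and $\int_0^1\delta(r)\,dr/r<\infty$ is sufficient. The same holds for every L\'evy process on $\R$ with $|\psi(\xi)|\approx|\xi|^\alpha$ at infinity.
\end{example}

\begin{example}\label{ex:drift}
Let $d\ge2$, $0<\alpha<1$ and $\psi(\xi)=|\xi|^\alpha-i\xi_1$. For large $s$ the set $\Omega_s$ is comparable with a box with sides $s,s^{1/\alpha},\dots,s^{1/\alpha}$. So $L^p\subseteq\KK(X)$ if and only if $p>1+(d-1)/\alpha$. Integrating the $L^{p/(p-1)}$ norms of the transition densities would give only the smaller range $p>d/\alpha$.
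\end{example}

\begin{example}
Let $X$ be a symmetric operator semistable process with exponent $B$, as in \cite{LX}. Then $\psi(b^{B^*}\xi)=b\,\psi(\xi)$ for some $b>1$, and so $N(bs)=b^{\operatorname{tr}B}N(s)<\infty$. By Corollary~\ref{multiple}, $X$ has $k$-multiple points if and only if
$$
(k-1)\operatorname{tr}B<k .
$$
For $d=2$ this agrees with \cite[Theorem 2]{LX}, except when $B$ is a Jordan block. In that case the arXiv version of \cite{LX} also admits equality. The test above shows that equality has to be excluded.
\end{example}

\end{document}
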